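# Exact relaxation and information backflow in the entanglement entropy of a dissipative two-state system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entanglement entropy between a two-state system and an Ohmic bath at zero temperature, in the scaling limit and to all orders in tunneling and dissipation. For every coupling $0<\alpha<1/2$, the exact polarization is shown to be an average of Mittag-Leffler functions over a probability measure with unit mean and variance at most $5/72$. We prove that the entropy reaches its equilibrium value exponentially fast throughout this range. We also prove that it rises to one full bit at a finite time and then decreases, for all $\alpha\le2/5$ and for all $\alpha$ in an interval ending at $1/2$. This backflow vanishes uniformly in time as $\alpha\to1/2$. No master-equation approximation or integrability assumption is used.

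---

A qubit prepared in a pure state becomes entangled with its surroundings, and its von Neumann entropy records how much information it has lost. Three questions about this process are basic. Does any of the information come back? How strong can the coupling be before the return stops? How fast is equilibrium reached? They are hardest to answer at zero temperature and intermediate coupling, where the bath has a long memory and there is no small parameter.

The standard setting is the dissipative two-state system (TSS), or spin-boson model [1,2]. In the Ohmic scaling limit, the noninteracting-blip approximation (NIBA) gives the polarization $P(t)$ as a single Mittag-Leffler function, which has an algebraic tail. An expansion about $\alpha=1/2$ [3], a form-factor construction [4] and renormalization-group (RG) calculations [5,6] predict exponential decay instead. Near $\alpha=1/2$, the RG also predicts a single zero of $P(t)$ on the coherent side [5]. Numerical methods cover intermediate couplings over finite times [7,8]. To our knowledge, these predictions have not been proved. The rigorous theory of relaxation for massless spin-boson models [9] requires sufficiently weak coupling.

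The ground-state entropy was obtained by Costi and McKenzie [10] and by Kopp and Le Hur [11], and the sub-Ohmic dynamics has recently been studied numerically [12]. Our starting point is the work of Lü and Zheng [13]. They combined a unitary transformation with a second-order master equation. They found that the entropy exchange is bidirectional in the underdamped regime, $\alpha<0.325$ in the scaling limit, and that the oscillations disappear near $\alpha=1/2$. Here we treat the full model in that limit. We derive an exact positive representation of $P(t)$, which appears to be new. With it we prove that the exchange is bidirectional in the whole underdamped regime, beyond it, and arbitrarily close to $\alpha=1/2$. We also prove exponential relaxation for every $0<\alpha<1/2$.

The Hamiltonian is ($\hbar=1$)

$$H=-\frac\Delta2\sigma_x+\sum_k\omega_kb_k^\dagger b_k+\frac12\sum_kg_k(b_k^\dagger+b_k)\sigma_z, \tag{1}$$

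with $\sum_kg_k^2\delta(\omega-\omega_k)=2\alpha\omega f(\omega/\omega_c)$. The cutoff $f$ is either the step function used in Ref. [13] or $e^{-x}$. Initially the spin is up and the bath is in its vacuum. Throughout, $0<\alpha<1/2$ and

$$\beta=1-2\alpha,\qquad \nu=2-2\alpha,\qquad \theta=\pi/\nu,\qquad a=1/\omega_c .$$

The scaling limit is $a\to0$ with the unit of time fixed by

$$\Delta_{\rm eff}^{\nu}\equiv\Gamma(\beta)\cos(\pi\alpha)\,\Delta^2(c_f\omega_c)^{-2\alpha}=1. \tag{2}$$

Here $c_f=1$ for the exponential cutoff, and $\ln c_f$ is Euler's constant for the sharp one.

***Stochastic transformation.*** We first introduce a classical spin that reproduces the quantum polarization. Such representations are due to Refs. [7,14]. For the noise we use the white-noise construction of Ref. [15], which separates the randomness inside a time interval from the rest.

Let $W$ be real white noise on the half-plane $x<y$. Let $\phi(0)$ be an independent uniform angle, and set

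$$\phi(t)-\phi(0)=\sqrt{2\alpha}\iint_{x<y}\frac{\mathbf 1_{x<t<y}-\mathbf 1_{x<0<y}}{y-x+a}\,W(dx\,dy). \tag{3}$$

The increment $\phi(t)-\phi(s)$ has variance $2q_a(t-s)$, where $q_a(t)=2\alpha\ln(1+|t|/a)$. For charges $e_j=\pm1$ of zero sum,

$$\mathbb E\,e^{i\sum_je_j\phi(t_j)}=\exp\sum_{j<k}e_je_k\,q_a(t_k-t_j). \tag{4}$$

The average vanishes if the sum is not zero.

Define the rotation matrix $R(t,s)$ by $R(s,s)=1$ and

$$\partial_tR=\kappa\,(\hat e\hat z^T-\hat z\hat e^T)R,\qquad \hat e=(\cos\phi(t),\sin\phi(t),0)^T,\qquad \kappa^2=\frac{a^{-2\alpha}}{\Gamma(\beta)}. \tag{5}$$

The term of order $2n$ in $R_{zz}$ is $(-\kappa^2)^n$ times the time-ordered integral of $\prod_j\cos[\phi(t_{2j})-\phi(t_{2j-1})]$. By Eq. (4) and the bounds (A2) and (A3) of the Appendix, $\mathbb ER_{zz}(t,0)$ converges as $a\to0$ to

$$P(t)=\sum_{n\ge0}\frac{m_n(-t^\nu)^n}{\Gamma(1+n\nu)}, \tag{6}$$

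$$\frac{m_nt^{n\nu}}{\Gamma(1+n\nu)}=\frac1{[2\Gamma(\beta)]^n}\sum_{\xi_j=\pm1}\int_{0<t_1<\dots<t_{2n}<t}d^{2n}t\,\prod_{j<k}(t_k-t_j)^{2\alpha e_je_k}. \tag{7}$$

Here $e_{2j-1}=-e_{2j}=\xi_j$. The coefficients satisfy $m_0=m_1=1$ and $0<m_n\le4^n$.

The noise is reflection positive [16]. Let $\Theta$ reverse time. For scalar or vector functionals of $e^{\pm i\phi}$ at negative times, put $(F,F')=\mathbb E[\Theta F\cdot F']$. Then $\|F\|_\Theta^2\equiv(F,F)\ge0$ for real $F$.

To see this, note that Eq. (4) is the $\eta\to0$ limit for a Gaussian process with covariance $C_\eta(t)=2\alpha\int_\eta^\infty e^{-\omega(|t|+a)}d\omega/\omega$. The kernel $C_\eta(s+s')$ is a Gram kernel on $s,s'>0$, and the exponential of a Gram kernel is positive semidefinite. This proves positivity for sums of the exponentials in Eq. (4). At fixed $a$, all functionals used below are absolutely convergent series of integrals of these exponentials.

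Let $n^t=R(0,-t)\hat z$. Transposing $R$ reverses the time ordering and the sign of $\kappa$. Conjugation by ${\rm diag}(-1,-1,1)$ restores that sign. Therefore

$$\mathbb ER_{zz}(s+t,0)=(n_z^s,n_z^t)-(n_\perp^s,n_\perp^t). \tag{8}$$

***Density operator.*** The exact path-integral series for the Hamiltonian (1) is [1,2]

$$\langle\sigma_z(t)\rangle=1+\sum_{n\ge1}\Big(-\frac{\Delta^2}2\Big)^n\sum_{\xi_j=\pm1}\int d^{2n}t\;e^{\sum_{j<k}e_je_kQ_2(t_k-t_j)}\prod_{j=0}^{n-1}\cos\Big(\sum_{k>j}\xi_kX_{kj}\Big). \tag{9}$$

The times and charges are as in Eq. (7), $t_0=0$, and

$$Q_2(t)+iQ_1(t)=2\alpha\int_0^\infty f(a\omega)(1-e^{-i\omega t})\frac{d\omega}\omega,$$

$$X_{kj}=Q_1(t_{2k}-t_{2j+1})+Q_1(t_{2k-1}-t_{2j})-Q_1(t_{2k}-t_{2j})-Q_1(t_{2k-1}-t_{2j+1}).$$

At fixed $t>0$ we have $Q_1(t)\to\pi\alpha$ and $Q_2(t)-2\alpha\ln(c_ft/a)\to0$, while $Q_1(0)=0$. Each cosine thus tends to $\cos\pi\alpha$. By Eq. (2), the integrands tend to those of Eqs. (6) and (7). The Appendix supplies a summable majorant, so $\langle\sigma_z(t)\rangle\to P(t)$.

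In the series for $\langle\sigma_x\rangle$ and $\langle\sigma_y\rangle$, the last time is fixed at $t_{2n}=t$ and there is one power of $\Delta$ fewer [2,7]. The same majorant shows that both are $O(1/\Delta)$. Since $\Delta\to\infty$ by Eq. (2),

$$\rho_S(t)\longrightarrow\tfrac12[1+P(t)\sigma_z] \tag{10}$$

uniformly on bounded time intervals.

***Dynamical quantities.*** We now show that the $m_n$ are the moments of a probability measure.

Replace $\kappa$ by $i\kappa$ in Eq. (8). Then $n_z$ is real and $n_\perp$ is imaginary, so the right side is a positive semidefinite kernel in $s,t$. Its limit is $Z(s+t)$, where

$$Z(\tau)=\sum_n\frac{m_n\tau^{n\nu}}{\Gamma(1+n\nu)}.$$

By the Bernstein–Widder theorem [17], a continuous function with this property has the form $Z(\tau)=\int_{\mathbb R}e^{r\tau}\mu(dr)$ with $\mu\ge0$. The total mass is $Z(0)=1$. The bound $m_n\le4^n$ confines $\mu$ to $r\le4^{1/\nu}$. Laplace transformation gives

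$$G(s)\equiv\int\frac{s}{s-r}\,\mu(dr)=\sum_nm_ns^{-n\nu} \tag{11}$$

for large $|s|$ in the sector $|\arg s|\le\theta$. Note that $\theta<\pi$ precisely because $\alpha<1/2$.

The series shows that $G(xe^{i\theta})=G(xe^{-i\theta})$ for large $x$. By analyticity this holds for all $x>0$. Now consider

$$D(s)=G(s)-\mu(\{0\})-\nu\int_{r>0}\frac{s^\nu}{s^\nu-r^\nu}\,\mu(dr).$$

Each $r<0$ contributes $s/(s-r)$, which is bounded by $1/\sin\theta$ in the sector. Each $r>0$ contributes $k(s/r)$, where

$$k(z)=\frac z{z-1}-\frac{\nu z^\nu}{z^\nu-1}.$$

The two poles at $z=1$ cancel. Hence $k$ is analytic and bounded in the sector, and it tends to zero at the origin.

It follows that $D$ is bounded and analytic, with equal values on the two edges. By Morera's theorem it is a bounded analytic function of $s^\nu$ on the punctured plane, so it is constant. Dominated convergence at $s\to0$ shows that the constant is zero.

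Let $w$ be the image of $\nu\mu|_{r>0}$ under $u=r^\nu$, together with the mass $\mu(\{0\})$ at $u=0$. We have shown that

$$G(s)=\int\frac{s^\nu}{s^\nu-u}\,w(du). \tag{12}$$

Comparison with Eq. (11) gives $m_n=\int u^nw(du)$ for all $n\ge0$. In terms of the Mittag-Leffler function $E_\nu(z)=\sum_nz^n/\Gamma(1+n\nu)$,

$$\boxed{P(t)=\int_0^4E_\nu(-ut^\nu)\,w(du),\qquad w\ge0,\quad\int w(du)=\int u\,w(du)=1.} \tag{13}$$

The NIBA corresponds to a unit mass at $u=1$. Thus the entire effect of the interblip interactions is to average the NIBA over the tunneling amplitude with a positive weight.

This weight is narrow. Its variance $v=m_2-1$ is calculated in the Appendix and obeys

$$v\le\frac{\beta(1-\beta)^2}{2}\left[1-\frac{\beta(1-\beta)}{2+3\beta-2\beta^2}\right]\le\min\Big(2\alpha^2,\ \frac\beta2,\ \frac5{72}\Big). \tag{14}$$

The Laplace transform of Eq. (13) is

$$\hat P(\lambda)=\int\frac{\lambda^{\nu-1}}{\lambda^\nu+u}\,w(du). \tag{15}$$

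It is analytic for $|\arg\lambda|<\theta$. A Stieltjes transform is singular at the end of its support. So $\hat P$ is singular at $u_*^{1/\nu}e^{\pm i\theta}$, where $u_*\ge1$ is the top of the support of $w$. The ratio of frequency to damping at these points is $\cot[\pi\alpha/(2-2\alpha)]$. This is the value derived from form factors in Ref. [4].

We will also use the decomposition [18]

$$E_\nu(-t^\nu)=\frac2\nu{\rm Re}\,\exp(te^{i\theta})-I_\nu(t),\qquad I_\nu(t)=\frac{\sin\pi\beta}{\pi}\int_0^\infty\frac{e^{-rt}r^{\beta}\,dr}{(r^\nu-\cos\pi\beta)^2+\sin^2\pi\beta}. \tag{16}$$

The function $I_\nu$ decreases from $2/\nu-1$ to zero and has an algebraic tail. Nevertheless, the average (13) has no such tail. The Appendix proves that for every $0<\alpha<1/2$ there are constants $C_\alpha,\gamma_\alpha>0$ with

$$|P(t)|\le C_\alpha e^{-\gamma_\alpha t}\qquad(t\ge0). \tag{17}$$

***Entropy of entanglement.*** By Eq. (10), the entropy $-{\rm Tr}\rho_S\log_2\rho_S$ has the scaling limit

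$$S(t)=1-\frac1{\ln2}\sum_{n\ge1}\frac{P(t)^{2n}}{2n(2n-1)}. \tag{18}$$

Equation (17) then gives

$$0\le1-S(t)\le P(t)^2\le C_\alpha^2e^{-2\gamma_\alpha t}. \tag{19}$$

The limiting value of one bit is the scaling limit of the ground-state entropy [10].

Suppose that $P(t_1)<0$ at some time. Then $P(t_0)=0$ at an earlier time, so

$$S(t_0)=1>S(t_1).$$

The TSS becomes maximally entangled and then partly disentangles. We call this *backflow*.

The trace distance between the states evolved from spin up and spin down tends to $|P(t)|$. It therefore revives as well, and the dynamics is non-Markovian in the sense of Ref. [19]. By Eq. (10), the entropy decrease and the revival persist for all sufficiently large finite $\omega_c$.

*(i) Backflow occurs for every $0<\alpha\le2/5$.* In this range $\gamma=6/(5\nu)\le1$. There is a positive random variable $U$ with moments $\mathbb EU^q=\Gamma(1+q)/\Gamma(1+\gamma q)$ for $q\ge0$. It has the Mainardi density [18], and $U=1$ when $\gamma=1$. Put $h(x)=E_{6/5}(-x)$. Averaging Eq. (6) term by term gives

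$$\mathbb EP(tU)=\int h(ux)\,w(du),\qquad x=t^\nu .$$

The Appendix shows that $g(x)=[1-h(x)]/x$ is convex and that $h(9/2)<-0.072$. Jensen's inequality for the probability measure $u\,w(du)$ gives

$$1-\mathbb EP(tU)=x\int g(ux)\,u\,w(du)\ge x\,g(m_2x).$$

Choosing $m_2x=9/2$ and using Eq. (14), we find

$$\mathbb EP(tU)\le\frac{v+h(9/2)}{1+v}<0, \tag{20}$$

because $5/72<0.072$. Hence $P$ takes negative values.

*(ii) There is an $\alpha_1<1/2$ such that backflow occurs for every $\alpha_1<\alpha<1/2$.* Suppose instead that $P\ge0$ at all times for a sequence of couplings with $\beta\to0$. The Appendix shows, using Eq. (8), that this forces

$$0\le P(t)\le Ce^{-3t/4} \tag{21}$$

for small $\beta$, with $C$ independent of $\beta$.

The Laplace integral for $\hat P$ then converges for ${\rm Re}\,\lambda>-3/4$. Stieltjes inversion of Eq. (15) gives the density of $w$ in the variable $r=u^{1/\nu}$. For $0<r\le2/3$ it is

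$$\frac{dw}{dr}=\frac\nu\pi{\rm Im}\big[e^{i\theta}\hat P(re^{i\theta})\big]=\frac\nu\pi\int_0^\infty P(t)\,e^{rt\cos\delta}\sin(\delta+rt\sin\delta)\,dt, \tag{22}$$

where $\delta=\pi-\theta=\pi\beta/\nu$.

By Eqs. (13) and (14), $P(t)\to e^{-t}$ as $\beta\to0$. Dominated convergence gives

$$\frac1\beta\frac{dw}{dr}\longrightarrow\int_0^\infty e^{-(1-r)t}(1+rt)\,dt=\frac1{(1-r)^2}.$$

Since $w$ is positive everywhere,

$$\liminf\frac v\beta\ \ge\ \liminf\int_0^{2/3}\frac{(1-r^\nu)^2}\beta\,\frac{dw}{dr}\,dr\ \ge\ \frac23 .$$

This contradicts $v\le\beta/2$.

*(iii) The backflow vanishes as $\alpha\to1/2$.* The convergence $P(t)\to e^{-t}$ is uniform on bounded intervals. For $t\ge t_*$, insert Eq. (16) into Eq. (13). The region $u<1/2$ has weight at most $4v$ and contributes at most $12v$ to $|P|$. The rest contributes at most $2e^{-t_*|\cos\theta|/2}+I_\nu(t_*/2)$, which tends to $3e^{-t_*/2}$.

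As $t_*$ is arbitrary, $\sup_t|P(t)-e^{-t}|\to0$. Thus $S$ converges uniformly to an increasing function, and its largest decrease tends to zero.

*(iv) At weak coupling the backflow repeats many times.* We have $|\exp(rte^{i\theta})-\exp(te^{i\theta})|\le t|r-1|\le t|u-1|$. Equations (13), (14) and (16) therefore give

$$\big|(1-\alpha)P(t)-e^{t\cos\theta}\cos(t\sin\theta)\big|\le\alpha+\sqrt2\,\alpha t. \tag{23}$$

Now $\cos\theta\sim-\pi\alpha/2$ and $e^{-\pi/6}>\sqrt2/3$. For small $\alpha$, the sign of $P$ thus alternates at the times $k\pi/\sin\theta\le1/(3\alpha)$. The entropy reaches one bit and falls back at least $1/(10\alpha)$ times.

These results show which features reported in Ref. [13] belong to the exact scaling dynamics. The bidirectional exchange does, and it extends well into the regime called overdamped there. Its disappearance at $\alpha=1/2$ does too: by (ii), there is no smaller coupling beyond which the entropy is always monotonic. The hump above the equilibrium entropy is a finite-cutoff effect, since the equilibrium value is already maximal in the scaling limit.

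***Summary.*** For $0<\alpha<1/2$ we have obtained the exact representation (13) of the reduced dynamics and proved exponential relaxation of the entanglement entropy. Backflow has been proved for $\alpha\le2/5$ and for $\alpha_1<\alpha<1/2$, and it vanishes as $\alpha\to1/2$.

The method rests on two properties of the Ohmic bath. Reflection positivity supplies a positive spectral measure in imaginary time. Scale invariance carries that positivity over to real time. The variance, which is only a two-blip integral, then constrains the whole series.

The results have three limitations. The constants $\alpha_1$ and $\gamma_\alpha$ have not been evaluated, so backflow remains unproved in a possible window $2/5<\alpha\le\alpha_1$, where Ref. [5] predicts it. The bound (19) applies after the scaling limit is taken, and it does not exclude algebraic tails at finite $\omega_c$. Couplings above $1/2$ are not treated.

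## Appendix

Here we prove the estimates used above. The letter $C$ denotes constants independent of $a$ and $\alpha$. For a random matrix, $\|X\|$ is the operator norm and $\|X\|_2=(\mathbb E\|X\|^2)^{1/2}$.

*1. Convergence of the series.* We use an electrostatic bound of Onsager type; compare Ref. [20]. Take $N$ unit charges of zero sum at $t_1<\dots<t_N$, and let $\xi(x)=\sum_{t_j<x}e_j$. For each of the kernels $Q$ used below, $Q(0)=Q'(\infty)=0$ and

$$\sum_{j<k}e_je_kQ(t_k-t_j)=\frac12\iint_{x<y}[\xi(y)-\xi(x)]^2Q''(y-x)\,dx\,dy. \tag{A1}$$

Indeed, with $\chi_j=\mathbf 1_{x<t_j<y}$, neutrality gives $(\sum e_j\chi_j)^2=-\sum_{j<k}e_je_k(\chi_j-\chi_k)^2$. Each term is then evaluated using $\int_0^\infty\min(s,t)Q''(s)\,ds=-Q(t)$.

For $Q=q_a$ we have $Q''(s)=-2\alpha/(s+a)^2<0$. Let $\tau_j=t_{j+1}-t_j$, with $\tau_0=\tau_N=\infty$. We obtain an upper bound by keeping only pairs $x,y$ in adjacent gaps. Two adjacent gaps $\tau,\tau'$ contribute

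$$-\alpha\ln\frac{(\tau+a)(\tau'+a)}{a(\tau+\tau'+a)}.$$

Consequently,

$$a^{-\alpha N}e^{\sum_{j<k}e_je_kq_a(t_k-t_j)}\le\prod_{j=1}^N(\tau_{j-1}^{-\alpha}+\tau_j^{-\alpha}). \tag{A2}$$

When the product is expanded, each gap carries a power $-k\alpha$ with $k\in\{0,1,2\}$. Log-convexity gives $\Gamma(1-k\alpha)\le\Gamma(\beta)^{k/2}$. By Dirichlet's formula, the ordered integral of (A2) over $[0,t]$ is at most

$$\frac{[4\Gamma(\beta)t^\nu]^{N/2}}{\Gamma(1+N\nu/2)}. \tag{A3}$$

If $t_N=t$ is fixed, the bound is the $t$-derivative of (A3). This justifies Eq. (6) and gives $m_n\le4^n$.

Next consider the physical kernel. Let $f$ be $e^{-x}$, or a smooth compactly supported function equal to one near zero. Integration by parts gives $|Q_2''(s)-q_a''(s)|\le Ca/(s+a)^3$. For the paths in Eq. (9), $|\xi|\le1$, so $\int[\xi(x+s)-\xi(x)]^2dx\le2Ns$. Replacing $q_a$ by $Q_2$ therefore changes (A1) by at most $CN$.

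The exponent in Eq. (9) also equals $-\alpha\int f(a\omega)|\sum_je_je^{i\omega t_j}|^2d\omega/\omega$. The sharp cutoff is thus dominated by a smooth cutoff lying below it. For both physical cutoffs, $e^{CN}$ times (A2) is the required majorant.

Finally, let $R_k$ be the term of order $\kappa^k$ in $R(\ell,0)$. Expanding $\mathbb E\,{\rm Tr}R_k^TR_k$ gives at most $4^k$ choices of charges and $4^k$ time orderings. Each is bounded by (A3) with $N=2k$. Hence

$$\|R_k\|_2\le(C\ell^{\nu/2})^k. \tag{A4}$$

*2. The variance.* Laplace transformation of Eq. (7) for $n=2$ gives $m_2=\mathbb E\cosh(2\alpha\ln y)$, where

$$y=1-p_1p_2,\qquad p_j=\frac{\tau_j}{\tau_j+s}.$$

Here $\tau_1,\tau_2,s$ are independent, with densities $\tau^{\beta-1}e^{-\tau}/\Gamma(\beta)$ for the two blip lengths and $e^{-s}$ for their separation. Integrating out $s$ gives the joint density of $p_1,p_2$:

$$\frac{\Gamma(2\beta+1)}{\Gamma(\beta)^2}(p_1p_2)^{\beta-1}[(1-p_1)(1-p_2)]^\beta y^{-2\beta-1}.$$

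At fixed $y$, substitute $p_1=1-yx$ and use Euler's integral. The density of $y$ is

$$\frac{\beta^2}{1+2\beta}(1-y)^{-2\alpha}\,{}_2F_1(\nu,\nu;2\nu;y)\equiv\frac{\beta^2}{1+2\beta}\sum_{n\ge0}c_ny^n.$$

Therefore

$$v=\frac{4\alpha^2\beta^2}{1+2\beta}\sum_{k\ge1}\frac{c_{k-1}}{k(k^2-4\alpha^2)}. \tag{A5}$$

The hypergeometric coefficients begin with $1,\,1-\alpha$ and decrease, since $(\nu+n)^2\le(2\nu+n)(n+1)$. The nonconstant coefficients of $(1-y)^{-2\alpha}$ are at most $2\alpha$. For $n\ge1$ this gives

$$c_n\le1+\alpha+2\alpha(1-\alpha)(n-1)\le\frac{n+2}2 .$$

The terms $k\ge2$ of the sum in (A5) thus total at most $\frac12\sum_{k\ge2}[k(k-1)]^{-1}=\frac12$. The first term is $1/[\beta(2-\beta)]$. This proves the first inequality of Eq. (14), from which the bounds $2\alpha^2$ and $\beta/2$ follow.

For $1/5\le\beta\le1/2$ we have $14\beta^2-13\beta+2\le0$, so the square bracket in Eq. (14) is at most $15/16$. Together with $\beta(1-\beta)^2\le4/27$, this gives $v\le5/72$. Outside that interval, $\beta(1-\beta)^2/2\le0.064<5/72$.

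*3. Exponential relaxation.* Divide time into blocks $[k\ell,(k+1)\ell]$, with $a\le\ell\le1$. The *inner noise* of a block is the part of $W$ with both $x$ and $y$ in that block. By Eq. (3), it affects $\phi$ only inside the block. Write $\mathbb E_{\rm in}$ for the average over it.

Let $B_k$ be the rotation across block $k$, its entry $R_{zz}$, or its row $R_{z\perp}=(R_{zx},R_{zy})$. Transposes and time reflections within the block are also allowed. Put $M_k=\mathbb E_{\rm in}B_k$. If $F_\pm$ are bounded functionals of $\phi$ outside the $n$ blocks considered, then

$$\big|\mathbb E[F_+^TB_n\cdots B_1F_-]\big|\le\sup|F_+|\,\sup|F_-|\prod_k\|M_k\|_2. \tag{A6}$$

To prove this, first average over the independent inner noises. This replaces each $B_k$ by $M_k$. Adding a constant to $\phi$ conjugates $R$ by a rotation about $\hat z$, so $\|M_k\|$ depends only on the increments of $\phi$ in block $k$. It therefore depends only on the noise with exactly one of $x,y$ in that block.

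Each independent cell (block $j$)$\times$(block $k$) thus enters at most two of the factors $\|M_k\|$. Under this condition, Finner's generalized Hölder inequality [21] states that $\mathbb E\prod\|M_k\|\le\prod\|M_k\|_2$. This proves (A6).

It remains to show that $M=\mathbb E_{\rm in}R(\ell,0)$ satisfies $\|M\|_2<1$ uniformly in $a$. For $0<t<t'<\ell$, the inner part of $\phi$ has covariance

$$2\alpha\ln\frac{(t'+a)(\ell-t+a)}{(t'-t+a)(\ell+a)}.$$

So $V(t)=\kappa\,\mathbb E_{\rm in}e^{i\phi(t)}$ obeys

$$\mathbb E\,V(t)\overline{V(t')}=\frac1{\Gamma(\beta)}\left[\frac{\ell+a}{(t'+a)(\ell-t+a)}\right]^{2\alpha}\ge\frac{(2\ell)^{-2\alpha}}{\Gamma(\beta)}. \tag{A7}$$

Write $R=1+R_1+R'$, where $R_1=Y\hat z^T-\hat zY^T$ and $Y=\kappa\int_0^\ell\hat e\,dt$. Let $\Lambda$ be the smaller eigenvalue of the $2\times2$ covariance matrix of $Y$ under $\mathbb E_{\rm in}$.

For a unit vector $\hat n$, the inner variance of $R\hat n$ is $1-|M\hat n|^2$. That of $R_1\hat n$ is at least $\Lambda$. The triangle inequality and (A4) give, for small $\ell$,

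$$(1-\|M\|_2^2)^{1/2}\ge(\mathbb E\Lambda)^{1/2}-C\ell^\nu. \tag{A8}$$

To bound $\Lambda$, integrate the inner noise against

$$4x(\ell-y)(y-x+a)/\ell^4\qquad\text{and}\qquad(y-x+a)/\ell^2 .$$

Both integrals have variance at most 2. Normalize them to standard Gaussians $\zeta_1,\zeta_2$. With $\psi(t)=t(\ell-t)/\ell^2$, their covariances with $\phi(t)$ are $d_1\psi^2$ and $d_2\psi$, where $d_1^2,d_2^2\ge\alpha$.

The variables $\zeta_1$ and $(\zeta_2^2-1)/\sqrt2$ are centered and orthonormal. Let $J=\int_0^\ell\psi^2V\,dt$, and consider the component $\kappa\int\cos(\phi-\chi)\,dt$ of $Y$ in any direction $\chi$. Gaussian integration by parts gives its projections on these two variables:

$$-d_1\,{\rm Im}(e^{-i\chi}J)\qquad\text{and}\qquad-\frac{d_2^2}{\sqrt2}\,{\rm Re}(e^{-i\chi}J).$$

Bessel's inequality yields $\Lambda\ge\alpha^2|J|^2/2$. By (A7) and $\int\psi^2dt=\ell/30$,

$$\mathbb E\Lambda\ge\frac{\alpha^2\ell^\nu}{3600\,\Gamma(\beta)}.$$

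For a sufficiently small $\ell$, depending only on $\alpha$, the right side of (A8) is positive uniformly in $a\le\ell$. Apply (A6) to the $\lfloor t/\ell\rfloor$ complete blocks in $[0,t]$ and let $a\to0$. This proves Eq. (17).

*4. Proof of Eq. (21).* Let $B$ be $R_{zz}(0,-\ell)$ or $R_{z\perp}(0,-\ell)$. For a bounded real functional $F$ of the past, let $TF$ be $B$ times $F$ shifted back by $\ell$. The adjoint $T^*$ with respect to $(\cdot,\cdot)$ has the same form, with $B$ transposed and reflected within its block.

We use the multiple-reflection argument [16]. Repeated use of the Schwarz inequality gives, for $n=2^j$,

$$\|TF\|_\Theta^2\le\|F\|_\Theta^{2-2/n}\,\big(F,(T^*T)^nF\big)^{1/n}.$$

By (A6), the last scalar product is at most $\sup|F|^2\,\|\mathbb E_{\rm in}B\|_2^{2n}$. Letting $n\to\infty$, we obtain

$$\|TF\|_\Theta\le\|\mathbb E_{\rm in}B\|_2\,\|F\|_\Theta. \tag{A9}$$

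Put $A(t)=\limsup_{a\to0}\|n_z^t\|_\Theta\le1$. If $P\ge0$ at all times, Eq. (8) with $s=t$ gives $\limsup_{a\to0}\|n_\perp^t\|_\Theta\le A(t)$. One more block replaces $n_z$ by $R_{zz}n_z+R_{z\perp}n_\perp$. Hence

$$A(t+\ell)\le A(t)\,\limsup_{a\to0}\big(\|M_{zz}\|_2+\|M_{z\perp}\|_2\big). \tag{A10}$$

By (A4), the terms of order three and higher contribute at most $C\ell^{3/2}$ to these norms. The first-order term occurs only in $M_{z\perp}$. By (A7), its squared norm is

$$\mathbb E\Big|\int_0^\ell V\,dt\Big|^2\le\frac{4\ell^\nu}{\Gamma(\beta)}\iint_{0<t<t'<1}\frac{dt\,dt'}{t'(1-t)}\le C\beta .$$

The second-order term occurs only in $M_{zz}$ and equals

$$-\kappa^2\iint_{0<t<t'<\ell}e^{-q_a(t'-t)}\,\frac{\cos X}{\mathbb E\cos X}\,dt\,dt'.$$

Here $X$ is $\phi(t')-\phi(t)$ with its inner part removed. The mean of this term tends to $-\ell^\nu/\Gamma(1+\nu)$. By Eq. (3), the variance of $X$ satisfies

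$$\sigma^2\le\int_t^{t'}\Big(\frac1x+\frac1{\ell-x}\Big)dx=\ln\frac{t'(\ell-t)}{t(\ell-t')}.$$

The standard deviation of $\cos X/\mathbb E\cos X$ is therefore

$$\sqrt2\sinh\frac{\sigma^2}2\le\frac{\ell(t'-t)}{\sqrt{2t(\ell-t)t'(\ell-t')}}.$$

Since $\kappa^2e^{-q_a(t'-t)}\le(t'-t)^{-2\alpha}/\Gamma(\beta)$, the fluctuation of the second-order term has norm at most $C\beta$.

Altogether, the factor in (A10) is at most

$$1-\frac{\ell^\nu}{\Gamma(1+\nu)}+C\ell^{3/2}+C\sqrt\beta .$$

Fix $\ell$ small, and then take $\beta$ small. The factor is then below $e^{-3\ell/4}$. Finally, Eq. (8) gives $P(t)\le A(t/2)^2\le e^{3\ell/2}e^{-3t/4}$, which is Eq. (21).

*5. The function $h(x)=E_{6/5}(-x)$.* We first show that $h\ge-5/18$. For $0\le x\le2$, the terms of its alternating series decrease from $n=1$ on, so

$$h(x)\ge1-0.908x+0.335x^2-0.075x^3\ge-0.076 .$$

For $x=t^{6/5}\ge2$, Eq. (16) reads

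$$h=\tfrac53e^{-\sqrt3t/2}\cos\frac t2-I_{6/5}(t),\qquad I_{6/5}(t)\le\frac{\Gamma(6/5)}{\pi x\sin(\pi/5)}<\frac1{2x}.$$

If $t\le\pi$, then $h\ge-1/4$. If $t>\pi$, then $h\ge-\frac53e^{-\sqrt3\pi/2}-\frac1{2\pi}>-0.27$. This proves the bound.

Now put $p=6/5$. The Laplace transform of $t^pg(ut^p)$ is $1/[\lambda(\lambda^p+u)]$. Differentiating twice at $u=1$ shows that $t^{3p}g''(t^p)$ has the transform

$$K(\lambda)=\frac2{\lambda(\lambda^p+1)^3}.$$

The function $-K'/K$ is the transform of $1+3p\,h(t^p)$, which we have just shown to be nonnegative. So $-K'/K$ is completely monotone. By induction with the Leibniz rule, so is $K$. Bernstein's theorem [17] then gives $g''\ge0$.

At $x=9/2$, the terms of the series for $h$ decrease from $n=3$ on. The sum through $n=10$ is therefore an upper bound. With each term rounded to four decimals, it is

$$\begin{aligned}&1-4.0842+6.7926-6.8099+4.7892-2.5629\\&\quad+1.0980-0.3900+0.1178-0.0308+0.0071=-0.0731 .\end{aligned}$$

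The total rounding error is at most $0.0005$, so $h(9/2)<-0.072$.
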